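# Flux-optimal evaporation of ³⁹K Bose–Einstein condensates with tunable interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feshbach resonances make it possible to trade atom number against speed in evaporative cooling, but the best attainable trade-off has so far been sought empirically or numerically. We determine it in closed form for a rate model that includes three-body recombination and the collisional opacity of the cloud. We prove a bound on the atom number at given duration that holds for arbitrary ramps of scattering length, trap frequency and trap depth, and we construct the ramps that attain it in the opaque limit. The maximum flux scales as $\sqrt{N_0/L_3}$, where $N_0$ is the initial atom number and $L_3$ the recombination coefficient. For the initial ensemble of the best reported ³⁹K source, whose flux is $3\times10^5\,\mathrm{s^{-1}}$, an explicit ramp at $158\,a_0$ yields at least $2.6\times10^5$ atoms within 116 ms and a flux above $2.4\times10^6\,\mathrm{s^{-1}}$. These figures are model predictions, and we discuss the effects that would lower them in an experiment.

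## I. Introduction

Bose–Einstein condensates (BECs) are attractive sources for atom interferometers because they expand slowly and are well localized. At the projection-noise limit, the sensitivity of such an instrument depends on how many atoms the source delivers per second.

Atom chips reach a high flux through strong confinement [1]. Optical traps give better access and leave the magnetic field free, but their confinement weakens as the depth is lowered [2]. Time-averaged potentials relax this coupling [3,4]. In ³⁹K, Herbst *et al.* also used the Feshbach resonance near 33 G and observed a trade-off between speed and atom number [5]. They obtained $5.8\times10^4$ atoms in 850 ms and simulated an optimal flux of $2.3\times10^5\,\mathrm{s^{-1}}$ for their apparatus. With a larger ensemble and a time-dependent scattering length, the same group later measured $3\times10^5\,\mathrm{s^{-1}}$ [6]. To our knowledge this remains the highest value for ³⁹K.

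Evaporation ramps [7] are usually optimized numerically or by maximizing the efficiency step by step [3,8–10]. The closest earlier study is that of Comparat *et al.* [11]. They combined tunable interactions, recombination and the hydrodynamic limit in one model, and concluded that the collision rate should be comparable to the trap frequency. Necessary conditions for optimality have also been derived for Feshbach cooling [12].

In this work we solve the optimization over scattering length, trap frequency and trap depth analytically and prove that the solution is globally optimal. We first add opacity to the model of Refs. [3,5]. We then construct the optimal ramps and evaluate a simplified one for ³⁹K. Finally, we discuss limitations and the use of the result in interferometry. No experiment or simulation is reported.

## II. Model setup

### A. Rate equations

We consider $N$ atoms of mass $m$ at temperature $T$ in an isotropic harmonic trap of frequency $\omega$ and depth $\eta k_BT$. The phase-space density is $D=N(\hbar\omega/k_BT)^3$. A ramp is any piecewise continuous choice of $\omega>0$, $\eta>0$ and the scattering length $a$.

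An evaporated atom removes the energy $(\eta+1)k_BT$, the usual deep-trap value [2,7]. An atom lost by recombination removes $2k_BT$ [13], and one lost to the background gas removes the mean energy $3k_BT$. With the corresponding rates per atom,

$$
\frac{\dot N}{N}=-\Gamma_{\rm ev}-\Gamma_3-\Gamma_{\rm bg},\qquad
\frac{\dot T}{T}=-\frac{\eta-2}{3}\Gamma_{\rm ev}+\frac{\Gamma_3}{3}+\frac{\dot\omega}{\omega}. \tag{1}
$$

For $x=\ln(D/D_0)$ this gives

$$
\dot x=(\eta-3)\Gamma_{\rm ev}-2\Gamma_3-\Gamma_{\rm bg}. \tag{2}
$$

A ramp starts at $(N_0,D_0)$ and reaches a target $D_f>D_0$ with $N_f$ atoms after a time $t_f$. Its flux is $\Phi=N_f/t_f$. The general results below hold for any $D_f$. For numerical values we adopt the stopping rule of the simulation in Ref. [5], $1-(T/T_c)^3=0.9$, which means $D_f=10\,\zeta(3)=12.02$.

### B. Evaporation from an opaque cloud

A higher collision rate stops helping once escaping atoms collide again on their way out [11,14]. We include this effect to leading order in $\eta$ by the argument behind Kirchhoff's radiation law.

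The orbits are ellipses with semi-axes $R_1\ge R_2$. With $e_i=m\omega^2R_i^2/2k_BT$, their energy is $E=(e_1+e_2)k_BT$ and their angular momentum obeys $L^2\propto e_1e_2$. The phase-space measure is proportional to $dE\,dL^2$, so the equilibrium population is $2N(e_1-e_2)e^{-e_1-e_2}de_1de_2$.

Orbits with $e_1>\eta$ are emptied at the trap edge every half period $\pi/\omega$. In between, they cross the cloud almost on a straight line with collisional depth $\xi e^{-e_2}$. Here $\xi$ is the central column density times the cross section $\sigma$. By detailed balance, one crossing refills the fraction $1-\exp(-\xi e^{-e_2})$ of the equilibrium population. Integration gives

$$
\Gamma_{\rm ev}=\kappa\,\varepsilon\,\omega f,\qquad \kappa=\frac2\pi,\qquad f=\eta e^{-\eta}, \tag{3}
$$

$$
\varepsilon=\mathcal E(\xi)=\int_0^1(1-e^{-\xi w})\,dw=1-\frac{1-e^{-\xi}}{\xi},\qquad
\xi=\frac{\sigma m\omega}{2\pi\hbar}(N^2D)^{1/3}. \tag{4}
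$$

The function $\mathcal E$ is increasing, concave and at most 1. For $\xi\ll1$ and $\sigma=8\pi a^2$, Eq. (3) reduces to $4\pi a^2n_0\bar v\,\eta e^{-\eta}$, with peak density $n_0$ and mean thermal speed $\bar v$. This is the rate used in Ref. [5], and our rate never exceeds it.

### C. Three-body loss

With the local loss law $\dot n=-L_3n^3$,

$$
\Gamma_3=\frac{L_3n_0^2}{3^{3/2}}=\tau^2ND\,\omega^3,\qquad
\tau^2=\frac{L_3}{3^{3/2}}\Big(\frac{m}{2\pi\hbar}\Big)^3. \tag{5}
$$

The coefficient $L_3$ grows roughly as $a^4$ near a resonance [13] and stays finite as $a\to0$ [15]. We allow any dependence on $a$ and assume only $L_3\ge L_{\min}>0$.

Equations (1)–(5) define the model. Eliminating $\omega$ in favor of the loss ratio $\beta=\Gamma_3/\Gamma_{\rm ev}$ yields

$$
\Gamma_{\rm ev}=\frac{(\kappa\varepsilon f)^{3/2}\beta^{1/2}}{\tau\sqrt{ND}}. \tag{6}
$$

## III. Quantum gas production

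### A. Optimal ramps

We first take $\varepsilon=1$, $L_3=L_{\min}$ and $\Gamma_{\rm bg}=0$. For $\eta>3+\sqrt5$ define

$$
A=\eta^2-6\eta+4,\quad B=\eta^2-3\eta+1,\quad P=\eta^2-2\eta+2,\quad q=\frac{\eta-1}{A}.
$$

Since $dq/d\eta=-P/A^2$, the function $q$ decreases from $\infty$ to $0$. Choose an initial value $\eta_0$ and let

$$
q(\eta(t))=q_0+\nu t,\qquad \omega=\frac{3\nu A\,e^{\eta}}{\kappa\,\eta^2}. \tag{7}
$$

We claim that the gas then follows

$$
ND=\frac{\kappa^3}{27\nu^2\tau^2}\,\frac{\eta^6e^{-3\eta}}{A^2B}, \tag{8}
$$

$$
N\propto\frac{\eta^{3/2}A^{13/12}}{B^{1/3}}\left(\frac{\eta-3-\sqrt5}{\eta-3+\sqrt5}\right)^{3\sqrt5/4}, \tag{9}
$$

where $\nu>0$ is fixed by Eq. (8) at $t=0$.

To check this, insert Eqs. (7) and (8) into Eqs. (3) and (5):

$$
\Gamma_{\rm ev}=\frac{3\nu A}{\eta},\qquad \Gamma_3=\frac{\nu A}{B},\qquad \beta=\frac{\eta}{3B}. \tag{10}
$$

Now use $\dot\eta=-\nu A^2/P$ and the identities

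$$
\frac{d}{d\eta}\ln\frac{\eta^2e^{-\eta}}{A}=-\frac{(\eta-4)P}{\eta A},\qquad
\frac{d}{d\eta}\ln\frac AB=\frac{3P}{AB},\qquad
\frac{3P}{\eta A}=\frac{3}{2\eta}+\frac{3A'+30}{4A}.
$$

The first two show that the logarithm of Eq. (8) changes at the rate $(\eta-4)\Gamma_{\rm ev}-3\Gamma_3$. The last two show that the logarithm of Eq. (9) changes at the rate $-\Gamma_{\rm ev}-\Gamma_3$. These are the rates required by Eqs. (1) and (2).

Along this ramp $D$ increases without bound. It reaches $D_f$ at some $\eta_f<\eta_0$ with $N_*$ atoms, after the time $t_*=(q_f-q_0)/\nu$.

### B. Bound for arbitrary ramps

Our main result is that every ramp from $(N_0,D_0)$ to $D_f$, with any $\varepsilon\le1$, $L_3\ge L_{\min}$ and $\Gamma_{\rm bg}\ge0$, satisfies

$$
\boxed{\;N_f\le N_*\Big(\frac{t_f}{t_*}\Big)^{\alpha},\qquad \alpha=\frac{2(q_f-q_0)}{1+q_f}\;} \tag{11}
$$

for every $\eta_0>3+\sqrt5$. In particular, no ramp of duration at most $t_*$ retains more than $N_*$ atoms.

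To prove this, we compare an arbitrary ramp with ramp (7) at equal $x$ and mark the latter by an asterisk. The arbitrary ramp need not cool monotonically, so we evaluate it when it first reaches each level $x$. This first-passage time increases with $x$ and has derivative $1/\dot x$, with $\dot x>0$, for almost every $x$.

At such a level, Eq. (2) implies $v=\eta-3-2\beta>0$ and $\dot x\le v\Gamma_{\rm ev}$. Define

$$
\ell=\frac{1+\beta}{v},\qquad h=\ln\big(f^{3/2}\beta^{1/2}v\big),\qquad \delta(x)=\ln\frac{N(x)}{N^*(x)}.
$$

Equations (1), (2) and (6) give

$$
t_f\ge\int\frac{dx}{\dot x},\qquad
\ln\frac{\dot x^*}{\dot x}\ge\frac\delta2-(h-h^*),\qquad
d\delta\le-(\ell-\ell^*)\,dx. \tag{12}
$$

The last relation is an inequality of measures, since atoms lost during an excursion to lower $x$ only add downward jumps to $\delta$.

Next we bound $h$ at each level. Let

$$
K=\frac{(1+q)\,\dot x^*}{2\nu}=\left[\frac{3v(\eta^2-5\eta+3)}{2\eta}\right]^*>0,
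$$

where $q$ always refers to ramp (7), and consider

$$
J=h-K\ell=\tfrac32(\ln\eta-\eta)+\tfrac12\ln\beta+\ln v-K\,\frac{1+\beta}{v},\qquad \eta=3+v+2\beta .
$$

As in geometric programming [16], we use $\ln\beta$ and $\ln v$ as variables. Both $\eta$ and $(1+\beta)/v$ are convex in them, and $\ln\eta-\eta$ is concave and decreasing for $\eta>1$. Hence $J$ is concave. At the starred values,

$$
\frac{\partial J}{\partial\beta}=\frac1{2\beta}-\frac{3B}{2\eta},\qquad
\frac{\partial J}{\partial v}=\frac{3}{2\eta v}\Big(\beta B-\frac\eta3\Big).
$$

Both vanish by Eq. (10). The starred point is therefore a global maximum, and

$$
h-h^*\le K(\ell-\ell^*). \tag{13}
$$

Finally, we apply Jensen's inequality with the probability measure $dx/(\dot x^*t_*)=dq/(q_f-q_0)$. Equations (12) and (13) yield

$$
\ln\frac{t_f}{t_*}\ge\int\Big[\frac\delta2-K(\ell-\ell^*)\Big]\frac{dx}{\dot x^*t_*}
\ge\frac{\int[\delta\,dq+(1+q)\,d\delta]}{2(q_f-q_0)}
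=\frac{\delta(x_f)}{\alpha}.
$$

The last step uses $\delta(0)=0$. Since $N_f\le N_*e^{\delta(x_f)}$, Eq. (11) follows.

### C. Maximum flux and scattering length

For $\alpha=1$, that is $q_f=1+2q_0$, Eq. (11) becomes

$$
\Phi\le\Phi_*=\frac{N_*}{t_*}\propto\sqrt{\frac{N_0}{L_{\min}}}\qquad(\text{fixed } D_0,\,D_f). \tag{14}
$$

Such a ramp exists whenever $D_f/D_0>28$. Indeed, along the curve $q_f=1+2q_0$ this ratio is continuous in $\eta_0$ and diverges as $\eta_0\to\infty$. It tends to $2^{37/12+3\sqrt5/4}=27.1$ as $\eta_0\to3+\sqrt5$.

The bounds are asymptotically sharp for $\Gamma_{\rm bg}=0$. Fix a nonzero $a$ with $L_3=L_{\min}$ and choose $\omega$ so that $\eta(x)$ and $\beta(x)$ equal their starred values. Then $N_f=N_*$, and Eq. (6) gives $t_f\le t_*/\varepsilon_{\min}^{3/2}$. Along this ramp $\xi\propto\sqrt\varepsilon\,N_0^{1/6}$, so $\varepsilon\to1$ as $N_0\to\infty$.

The best scattering length can also be found in the transparent limit assumed in Ref. [5]. With $\varepsilon=\xi/2$, eliminating $\omega$ gives

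$$
\Gamma_{\rm ev}=\Big(\frac{4mf}{\pi\hbar}\Big)^3\frac{a^6\beta^2}{\tau^4D}\propto\Big(\frac{a^3}{L_3}\Big)^2. \tag{15}
$$

Without background loss, $\eta(x)$ and $\beta(x)$ alone determine $N_f$. If the trap frequency is unrestricted, the fastest choice is thus the constant scattering length that maximizes $|a|^3/L_3(a)$.

## IV. Results for ³⁹K

We take the initial values $N_0=1.07\times10^7$ and $D_0=1.18\times10^{-3}$ of Ref. [6], so that $x_f=9.229$. Equations (8) and (9) with $\alpha=1$ are solved by $\eta_0=6.754$ and $\eta_f=5.656$. They give

$$
N_*=3.15\times10^5,\qquad t_*=7.14\times10^6\,\tau,\qquad
\Phi_*=1.04\times10^7\,\mathrm{s^{-1}}\sqrt{\frac{10^{-28}\,\mathrm{cm^6/s}}{L_{\min}}}. \tag{16}
$$

Along this ramp, recombination amounts to 9–12% of the evaporative loss.

For $L_3$ we use the zero-range expression [17]

$$
L_3=\frac{3\hbar a^4}{m}\Big\{67.1\,e^{-2\eta_+}\Big[\sin^2\!\Big(1.006\ln\frac a{a_+}\Big)+\sinh^2\eta_+\Big]+16.7\,(1-e^{-4\eta_+})\Big\},
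$$

with $a_+=246(6)\,a_0$ and $\eta_+=0.20(2)$ as measured at the 33.6 G resonance [18]. At $a=158\,a_0$, a working point of Ref. [5], this gives $4.63\times10^{-28}\,\mathrm{cm^6/s}$. We round up to $4.7\times10^{-28}\,\mathrm{cm^6/s}$, so that $\tau=9.177$ ns. The corresponding optimum is $t_*=66$ ms and $\Phi_*=4.8\times10^6\,\mathrm{s^{-1}}$.

That optimum assumes full opacity and starts at a depth of about 2 mK. We therefore evaluate a gentler two-stage ramp at constant $a=158\,a_0$, with the actual $\varepsilon$ and $\Gamma_{\rm bg}=0$. We also reduce the cross section to

$$
\sigma=\frac{8\pi a^2}{1+ma^2E/\hbar^2},\qquad E=\tfrac12(\eta+3)k_BT,
$$

where $E$ is the typical collision energy of an escaping atom and $\hbar^2/ma^2=k_B\times178\,\mu$K.

**Stage I** ($0\le x\le6$) holds $\eta=6$ and $\omega=5400\,\mathrm{s^{-1}}$. It starts at $T=86\,\mu$K and a depth of $516\,\mu$K. With $I=\int\Gamma_3\,dt$, Eqs. (1) and (2) give $\ln(N/N_0)=-x/3-5I/3$. It follows that

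$$
\Gamma_3\le0.168\,e^{2x/3}\,\mathrm{s^{-1}},\qquad
\xi\ge\frac{4.75\,e^{(x-10I)/9}}{1+2.18\,e^{-4x/9}},\qquad
\dot x\ge153.3\,\varepsilon\,\mathrm{s^{-1}}-2\Gamma_3 .
$$

As long as $\beta\le1/4$, the product $N^2D$ grows and $T$ falls, so $\varepsilon$ grows. On each unit interval of $x$ we may therefore bound $\dot x$ using the initial $\varepsilon$ and the final bound on $\Gamma_3$. The increase of $I$ is at most $\int\Gamma_3\,dx/\dot x_{\min}$.

Table I lists the results. They give $\beta<0.22$ throughout, so the premise never fails. The stage lasts at most 61.9 ms and ends with $1.17\times10^6\,r$ atoms, where $1\le r\le1.24$.

**Table I.** Bounds for stage I.

| $x$ | $\varepsilon\ge$ | $\dot x\ge$ (s⁻¹) | final $I\le$ | duration $\le$ (ms) |
|---|---|---|---|---|
| 0–1 | 0.48 | 72.9 | 0.0033 | 13.8 |
| 1–2 | 0.59 | 89.1 | 0.0086 | 11.3 |
| 2–3 | 0.69 | 103.2 | 0.0174 | 9.7 |
| 3–4 | 0.76 | 111.6 | 0.0333 | 9.0 |
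| 4–5 | 0.80 | 113.2 | 0.0637 | 8.9 |
| 5–6 | 0.83 | 108.8 | 0.1253 | 9.2 |

**Stage II** holds $\eta=5.7$ and $\beta=1/8$, close to the end of the optimal ramp. This fixes $\omega$ uniquely, because $\varepsilon/\omega^2$ decreases with $\omega$. The trap frequency falls from about 0.8 kHz to 0.3 kHz.

Here $\ell=1.125/2.45$, so $N_f=2.656\times10^5\,r$. With $z=x_f-x$, Eqs. (3)–(6) give

$$
\dot x\ge70.6\,\mathrm{s^{-1}}\,\frac{\varepsilon^{3/2}e^{0.27z}}{\sqrt r},\qquad
\xi\ge g(z)\sqrt\varepsilon,\qquad g(z)=\frac{3.85\,e^{0.243z}}{1+0.013\,e^{0.757z}}.
$$

Since $\mathcal E(g\sqrt y)/y$ decreases with $y$, we have $\varepsilon\ge y$ whenever $\mathcal E(g\sqrt y)\ge y$. The function $g$ increases on $0\le z\le3.229$. Its values at $z=0,1,2$ exceed $3.80$, $4.77$ and $5.90$, which gives $\varepsilon\ge0.69$, $0.76$ and $0.81$.

Integrating $dz/\dot x$ over $[0,1]$, $[1,2]$ and $[2,3.229]$ then yields at most $21.7\sqrt r$, $14.4\sqrt r$ and $11.9\sqrt r$ ms. The total duration is at most $(61.9+48.0\sqrt r)$ ms. The resulting flux bound increases with $r$, so

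$$
N_f\ge2.65\times10^5,\qquad t_f\le116\ \mathrm{ms},\qquad \Phi\ge2.4\times10^6\,\mathrm{s^{-1}}. \tag{17}
$$

This is within a factor of two of the upper bound for the same $L_3$.

## V. Discussion

### A. Current limitations

Equations (11) and (17) are established within the model only. We have not shown that an apparatus will exceed the measured record. For scale, the flux simulated in Ref. [5] was 3.4 times the one measured there. Three limitations matter most.

First, like Ref. [5], we use classical rate equations up to the stopping point. Stage I is little affected, as it ends at $D=0.48$. In most of stage II, however, Bose statistics and the dense condensate change both rates. A rough estimate, which is not part of our derivation, suggests that this could lower the flux by a factor of three to four.

Second, Eq. (3) assumes a cloud near equilibrium, compensated gravity and large $\eta$. We also let recombination products leave without secondary collisions, and we take $L_3$ from a fit to data below $1\,\mu$K. Both may understate the loss, although the optimum depends only on its square root. Background loss is small, since the ramp lasts less than 1% of the 15 s lifetime in Ref. [5].

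Third, the ramp needs more laser power than Ref. [6]. Two crossed Gaussian beams at 1064 nm would initially require about 115 W each at a waist of $140\,\mu$m, compared with 16 W there. The initial compression is also not counted in Eq. (17). For an isotropic cloud it can be done without excitation in about 1 ms [19], but the flat cloud of Ref. [6] must be reshaped as well. An allowance of 30 ms would lower the flux bound to about $1.9\times10^6\,\mathrm{s^{-1}}$.

### B. Performance comparison

**Table II.** Evaporation performance for ³⁹K.

| Source | Status | Atoms | Time (ms) | Flux (s⁻¹) |
|---|---|---|---|---|
| Ref. [5] | measured | $5.8\times10^4$ | 850 | $6.8\times10^4$ |
| Ref. [5] | simulated | $1.5\times10^5$ | 640 | $2.3\times10^5$ |
| Ref. [6], fastest ramp | measured | $6.1\times10^4$ | 170 | $3.6\times10^5$ |
| Eq. (17) | model, explicit ramp | $\ge2.65\times10^5$ | $\le116$ | $\ge2.4\times10^6$ |
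| Eq. (16), same $L_3$ | model, optimum | $3.15\times10^5$ | 66 | $4.8\times10^6$ |

The predicted flux is more than six times that of the fastest ramp in Ref. [6], for the same initial atom number and phase-space density. It is ten times the simulated optimum of Ref. [5], which started from $3\times10^6$ atoms. Comparat *et al.* [11] predicted condensates above $10^7$ atoms in under a second, but their examples use a cesium reservoir of $10^9$ atoms and are not directly comparable.

Unlike a numerical search over a family of ramps, Eq. (11) covers every ramp in the model. This includes all forms of dynamic interaction tuning.

## VI. Outlook

### A. Further enhancement of the flux

Equation (14) suggests dividing the ensemble. For $M$ separate traps with $N_0/M$ atoms each and the same $D_0$, the total optimal flux is $\sqrt M\,\Phi_*$. The opacity falls only slowly with $M$, so the gain persists until the clouds become transparent and Eq. (15) applies. The output is then an array of independent condensates.

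### B. Application to atom interferometry

An interferometer needs an additional time $t_d$ per cycle for loading, interrogation and detection. Its projection-noise-limited instability scales as $[(t_f+t_d)/N_f]^{1/2}$. Consider a ramp (7) whose $\eta_0$ satisfies $\alpha=t_*/(t_*+t_d)$. Since $u^\alpha\le\alpha u+1-\alpha$ for $0<\alpha\le1$, Eq. (11) gives

$$
\frac{N_f}{t_f+t_d}\le\frac{N_*}{t_*+t_d}
$$

for every other ramp. The same family therefore optimizes the full measurement cycle.

## VII. Conclusion

We have solved the trade-off between speed and atom number for evaporation limited by opacity and three-body recombination. In the optimal ramps, $(\eta-1)/(\eta^2-6\eta+4)$ grows linearly in time, and the maximum flux scales as $\sqrt{N_0/L_3}$. For ³⁹K, a two-stage ramp at a fixed low-field working point exceeds $2.4\times10^6$ atoms per second in the model. A treatment of the condensed stage with Bose statistics, and ultimately a measurement, must determine how much of this gain can be realized.

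## References

[1] J. Rudolph *et al.*, New J. Phys. **17**, 065001 (2015).

[2] K. M. O'Hara, M. E. Gehm, S. R. Granade, and J. E. Thomas, Phys. Rev. A **64**, 051403 (2001).

[3] R. Roy, A. Green, R. Bowler, and S. Gupta, Phys. Rev. A **93**, 043403 (2016).

[4] M. Hetzel, M. Quensen, J. S. Haase, and C. Klempt, arXiv:2406.16488.

[5] A. Herbst, H. Albers, K. Stolzenberg, S. Bode, and D. Schlippert, Phys. Rev. A **106**, 043320 (2022); arXiv:2201.04544.

[6] A. Herbst *et al.*, Phys. Rev. Research **6**, 013139 (2024); arXiv:2307.06766.

[7] W. Ketterle and N. J. van Druten, Adv. At. Mol. Opt. Phys. **37**, 181 (1996).

[8] C. A. Sackett, C. C. Bradley, and R. G. Hulet, Phys. Rev. A **55**, 3797 (1997).

[9] M. Yamashita *et al.*, Phys. Rev. A **67**, 023601 (2003).

[10] A. J. Olson, R. J. Niffenegger, and Y. P. Chen, Phys. Rev. A **87**, 053613 (2013).

[11] D. Comparat *et al.*, Phys. Rev. A **73**, 043410 (2006); arXiv:quant-ph/0602010.

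[12] M. Nuske, E. Tiesinga, and L. Mathey, arXiv:1412.8473.

[13] T. Weber, J. Herbig, M. Mark, H.-C. Nägerl, and R. Grimm, Phys. Rev. Lett. **91**, 123201 (2003).

[14] Z.-Y. Ma, A. M. Thomas, C. J. Foot, and S. L. Cornish, J. Phys. B **36**, 3533 (2003).

[15] Z. Shotan, O. Machtey, S. Kokkelmans, and L. Khaykovich, Phys. Rev. Lett. **113**, 053202 (2014).

[16] R. J. Duffin, E. L. Peterson, and C. Zener, *Geometric Programming* (Wiley, New York, 1967).

[17] E. Braaten and H.-W. Hammer, Phys. Rep. **428**, 259 (2006).

[18] X. Xie *et al.*, Phys. Rev. Lett. **125**, 243401 (2020); arXiv:2008.00396.

[19] D. Guéry-Odelin, J. G. Muga, M. J. Ruiz-Montero, and E. Trizac, Phys. Rev. Lett. **112**, 180602 (2014).
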